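\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{\varepsilon}
\def\cX{{\cal X}}
\def\cN{{\cal N}}
\def\cG{{\cal G}}
\def\qed{\hfill$\Box$\par\medskip}
\def\pf{\par\noindent{\bf Proof.} }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\title{Sharp lifespan and global existence\\
for semilinear damped wave equations\\
in the scattering case in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai and Takamura proved blow-up below the Strauss exponent for semilinear wave
equations with scattering damping and non-negative data. We determine the order
of the lifespan in every space dimension, for every integrable time-dependent
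damping coefficient and all nontrivial compactly supported data of finite energy.
No sign condition is imposed on the damping or on the data. Small solutions are
global above the Strauss exponent, and the upper and lower bounds match at and
below it. The critical lower bound appears to be new even for the undamped
equation in nine or more dimensions.

The existence proof combines an estimate for sources on a light cone with Kac's
representation of damping by time reflections. Blow-up is derived from one
inequality for a dyadic family of test functions.
\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{IVP}
\left\{
\begin{array}{l}
u_{tt}-\Delta u+b(t)u_t=|u|^p\quad\mbox{in }[0,\infty)\times\R^n,\\
u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x),\quad x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge1$, $p>1$, $\e>0$ is small, and $b\in L^1(0,\infty)$ is real-valued.
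The model is $b(t)=\mu(1+t)^{-\beta}$ with $\beta>1$, which is the scattering
case in the classification of Wirth \cite{Wirth}. Let $T(\e)$ be the lifespan.
For $n\ge2$ the Strauss exponent $p_S(n)$ is the positive root of
\[
\gamma(p,n):=2+(n+1)p-(n-1)p^2=0,
\]
and we put $p_S(1):=\infty$.

We begin with $b=0$. That $p_S(n)$ is critical was shown by John \cite{John}
for $n=3$ and Glassey \cite{Glassey} for $n=2$. For $n\ge4$, blow-up is due to
Sideris \cite{Sideris} and global existence to Georgiev, Lindblad and Sogge
\cite{GLS}; see also Tataru \cite{Tataru}. Blow-up at $p=p_S(n)$ is due to
Schaeffer \cite{Schaeffer}, Yordanov and Zhang \cite{YZ}, and Zhou \cite{Zhou}.
The order of $T(\e)$ is known for $n\le3$; see Lindblad \cite{Lindblad} and the
account in \cite{Takamura}. For $n\ge4$ and $p<p_S(n)$, the sharp lower bound is
due to Lai and Zhou \cite{LZ}. For $n\ge4$ and $p=p_S(n)$, Takamura and Wakasa
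\cite{TW} proved $T(\e)\le\exp(C\e^{-p(p-1)})$ for positive data. Lindblad and
Sogge \cite{LS} proved the matching lower bound when $n\le8$ or the solution is
radial. To our knowledge the remaining case has been open.

With damping, Lai and Takamura \cite{LT} obtained
\begin{equation}\label{LTbound}
T(\e)\le C\e^{-2p(p-1)/\gamma(p,n)}\quad\mbox{for }1<p<p_S(n)
\end{equation}
for the model coefficient and non-negative data, with better bounds in low
dimensions when $\int g\ne0$. Wakasa and Yordanov \cite{WY} proved the critical
upper bound for $0\le b\in L^1$, and Liu and Wang \cite{LW2} removed the sign
condition on $b$ in the blow-up problem. These results all assume positivity of
the data. The closest work on existence is that of Liu and Wang \cite{LW1}, who
allow more general coefficients and metrics but work in low dimensions. The
situation for (\ref{IVP}), as far as we know it, is as follows.
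\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
 & upper bound (positive data) & sharp lower bound, global existence\\
\hline
$p<p_S(n)$ & \cite{LT,LW2} & some $p\ge2$ for $n=2,3$, remarked in \cite{LW1}\\
\hline
$p=p_S(n)$ & \cite{WY,LW2} & $n=4$ \cite{LW1}\\
\hline
$p>p_S(n)$ & --- & $n=3,4$ \cite{LW1}; $n=2$ remarked there\\
\hline
\end{tabular}
\end{center}
For damping that depends on $x$ instead of $t$, global existence for $n=3$ was
recently obtained by Adamson, Metcalfe and Wang \cite{AMW}.

In this paper we complete the table for all $n$ and remove the positivity of the
data. The existence part meets two difficulties. First, the critical lifespan
requires a linear estimate with exactly the right power of $\log T$. We prove one
on dyadic blocks around the light cone; blocks of this kind are used in
\cite{MTT,AMW}. As in \cite{GLS,Tataru}, the proof interpolates between $L^2$
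and dispersive bounds. The gain comes from measuring $u$ in $L^q$ with $q>p+1$,
and no derivative of $u$ is needed. Second, the damping reflects waves, which
then focus at late times, so weights attached to one cone are not preserved. We
use the representation of Kac \cite{Kac} and Kaplan \cite{Kaplan}, and work in an
$\ell^1$ sum of spaces attached to translated cones. Convexity shows that this
sum is compatible with $|u|^p$.

The blow-up part uses the multiplier of \cite{LT} and the exponential test
functions of \cite{YZ}, adapted to damping as in \cite{WY,LW2}. Superposing such
functions over all scales is an idea found in \cite{WY}; see also \cite{ISW}.
In place of positive data we use the lower bound for $\iint|u|^p$ that the
existence theory provides.

Section 2 contains the results. Section 3 treats the free wave equation, and
Section 4 proves the lower bounds of the lifespan. The functionals for blow-up
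are estimated in Section 5, and the proofs are finished in Section 6.

\section{Main Result}

Throughout the paper we assume that
\begin{equation}\label{H}
\left\{
\begin{array}{l}
b\in L^1(0,\infty),\qquad p>1,\qquad p\le(n+2)/(n-2)\ \mbox{ if }n\ge3,\\
(0,0)\ne(f,g)\in H^1(\R^n)\times L^2(\R^n),\qquad
f=g=0\ \mbox{ for }|x|>R,
\end{array}
\right.
\end{equation}
where $R\ge1$ and all functions are real. Put
$\Sigma_T:=\{(t,x):0\le t<T,\ |x|\le t+R\}$.

\begin{Def}
An energy solution of (\ref{IVP}) on $[0,T)$ is a function
\[
u\in C([0,T),H^1(\R^n))\cap C^1([0,T),L^2(\R^n)),
\]
supported in $\Sigma_T$, which takes the initial values and satisfies the
equation in the sense of distributions. The lifespan $T(\e)$ is the supremum of
all $T$ for which such a solution exists.
\end{Def}

This is the class of solutions considered in \cite{LT}. We write $A\lesssim B$
for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may depend on
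$n,p,b,f,g,R$, but not on $\e$ or $T$.

\begin{thm}\label{thm1}
Assume (\ref{H}). If $n=1$, or if $n=2$ and $p\le2$, assume also that
$\int g\,dx=0$. Then, for all sufficiently small $\e>0$,
\[
\begin{array}{rll}
T(\e)&\sim\e^{-2p(p-1)/\gamma(p,n)}&\mbox{for }p<p_S(n),\\[2pt]
\log T(\e)&\sim\e^{-p(p-1)}&\mbox{for }p=p_S(n),\\[2pt]
T(\e)&=\infty&\mbox{for }p>p_S(n).
\end{array}
\]
\end{thm}

The next two theorems cover the excluded cases.

\begin{thm}\label{thm2}
Assume (\ref{H}), $n=2$, $p\le2$ and $\int g\,dx\ne0$. Then, for all sufficiently
small $\e>0$,
\[
T(\e)\sim
\left\{\begin{array}{ll}
\e^{-(p-1)/(3-p)}&\mbox{for }p<2,\\
\e^{-1}\{\log(1/\e)\}^{-1/2}&\mbox{for }p=2.
\end{array}\right.
\]
\end{thm}

\begin{thm}\label{thm3}
Assume (\ref{H}), $n=1$ and $\int g\,dx\ne0$. Then $T(\e)\sim\e^{-(p-1)/2}$ for
all sufficiently small $\e>0$.
\end{thm}

\begin{rem}
The theorems show that (\ref{LTbound}) and its low-dimensional improvements in
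\cite{LT} are optimal. Taking $b=0$ in Theorem \ref{thm1} removes the condition
``$n\le8$ or radial'' from the critical lower bound of \cite{LS}.
\end{rem}

\begin{rem}
The upper restriction on $p$ in (\ref{H}) is the energy-critical one. It matters
only for global existence, and we make no claim for larger $p$.
\end{rem}

We shall use the notation
\[
\gamma:=\gamma(p,n),\qquad\rho:=\frac{n-1}2,\qquad\kappa:=\rho(p-1)-1,
\]
so that $1-p\kappa=\gamma/2$. Define
\[
K(T):=\left\{\begin{array}{ll}
T^{\gamma/(2p)},&\gamma>0,\\ (\log T)^{1/p},&\gamma=0,\\ 1,&\gamma<0,
\end{array}\right.
\quad
\Theta(T):=\left\{\begin{array}{ll}
T^{1/p-\rho},&\rho p<1,\ \int g\ne0,\\
(\log T)^{1/p},&\rho p=1,\ \int g\ne0,\\
1,&\mbox{otherwise}.
\end{array}\right.
\]
All the finite lifespans above are obtained by solving
\begin{equation}\label{scale}
(\e\Theta(T))^{p-1}K(T)\sim1.
\end{equation}

\section{Estimates for the Free Wave Equation}

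In this section $n\ge2$. Let $E$ be the forward fundamental solution of
$\partial_t^2-\Delta$. For $t>0$,
\[
E=c_n\chi_+^{-\rho}(t^2-|x|^2),
\]
where $\chi_+^{a}(z)=z_+^a/\Gamma(a+1)$ is the usual homogeneous distribution
\cite[Section 6.2]{Hor}. Put
\[
d_-(t,x):=\big||t|-|x|\big|,\qquad d_+(t,x):=|t|+|x|,\qquad
q_0:=\frac{2(n+1)}{n-1}.
\]
Let $q,r,\alpha$ satisfy
\begin{equation}\label{exps}
\frac{2n}{n-1}\le q<q_0,\quad q'\le r\le q,\quad
\alpha>\alpha_0:=\max\Big\{\rho\Big(\frac1r-\frac1q\Big),\frac1q\Big\}.
\end{equation}
Since $q<q_0$, we have
\begin{equation}\label{exps2}
\rho\Big(\frac1r-\frac1q\Big)\le\rho\Big(1-\frac2q\Big)<\frac2q,
\qquad\alpha_0<1-\frac1r+\frac1q.
\end{equation}

We first consider a source on a single cone. Fix $\sigma=\pm1$, and let $w[h]$
be the convolution of $E$ with the measure $h(y)\,dy$ on the cone $s=\sigma|y|$.
For $\psi\in C_0^\infty(\R^n)$,
\[
\langle w[h](t),\psi\rangle=\int_{\sigma|y|<t}h(y)\,v(\sigma|y|,y)\,dy,
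\qquad v(s):=\frac{\sin((t-s)|\nabla|)}{|\nabla|}\psi .
\]
By the trace theorem, $w[h]$ belongs to $L^2_{\rm loc}$ and depends continuously
on $h\in L^2$ with support in a fixed ball. The energy flux of $v$ through the
cone is $\frac12\int|\nabla_y\{v(\sigma|y|,y)\}|^2dy$, and it does not exceed the
energy $\frac12\|\psi\|_2^2$. Therefore
\begin{equation}\label{flux}
\|w[{\rm div}\,H](t)\|_{2}\le\|H\|_{2}
\quad\mbox{for }H\in C_0^\infty(\{\sigma|y|<t\};\R^n).
\end{equation}

\begin{lem}\label{cone}
Let $V,W,\delta>0$ with $\delta\lesssim V$, and put
$Q=\{\delta\le d_-<2\delta,\ W\le d_+<2W\}$.
If $h$ is bounded and supported where $|y|\sim V$, then
\[
(\delta W^n)^{-1/q}\|w[h]\|_{L^q(Q)}
\lesssim W^{-\rho}V^{1+\rho}\Big(\frac V\delta\Big)^{\alpha}V^{-n/r}\|h\|_r .
\]
\end{lem}

\pf We may assume that $h$ is smooth and $\delta\le2W$. Below, $(t,x)\in Q$,
$s=\sigma|y|$, and
\[
\Phi(y):=(t-s)^2-|x-y|^2=t^2-|x|^2-2(ts-x\cdot y).
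\]

{\it Step 1: decomposition.}
Take $0\le\beta\in C_0^\infty((1/2,2))$ with $\sum_\tau\beta(z/\tau)=1$ for $z>0$,
where $\tau$ is dyadic. Put $h_{t,\tau}(y):=\beta((t-s)/\tau)h(y)$.
If $|x-y|\le t-s$, then $\delta\le d_-(t,x)\le2(t-s)$. So only $\tau\ge\delta/4$
contribute to $w[h](t,x)$. Also $\tau\lesssim\max\{V,W\}$, and
$\tau\sim\max\{V,W\}$ unless $V\sim W$. (If $W\gg V$, then $|t|\sim W$ because
$\delta\lesssim V$.) Set
\[
S:=\delta\tau,\qquad\ell:=(SV/W)^{1/2},\qquad M:=VW/S,\qquad\nu:=\tau/W.
\]
The restrictions on $\tau$ and $\delta$ give
\begin{equation}\label{geom}
\ell\lesssim\min\{\tau,V\}\lesssim\tau V/W,\qquad M\gtrsim1.
\end{equation}

Take $\phi\in C_0^\infty(\{|y|<1\})$ with $\int\phi=1$, and put
$\phi_\Lambda(y):=(\Lambda/\ell)^n\phi(\Lambda y/\ell)$. Let $\Lambda_0$ be a large
constant. Let $P_{\Lambda_0}$ be convolution with $\phi_{\Lambda_0}$, and for
$\Lambda=2\Lambda_0,4\Lambda_0,\dots$ let $P_\Lambda$ be convolution with
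$\phi_\Lambda-\phi_{\Lambda/2}$. Then $w[h]=\sum_{\tau,\Lambda}w_{\tau,\Lambda}$ on
$Q$, where
\[
w_{\tau,\Lambda}(t,x):=c_n\langle\chi_+^{-\rho}(\Phi),P_\Lambda h_{t,\tau}\rangle
=:\int k(t,x,y)h_{t,\tau}(y)\,dy .
\]

{\it Step 2: the kernel.} We claim that
\begin{equation}\label{kernel}
|k(t,x,y)|\lesssim\Lambda^\rho(S+|\Phi(y)|)^{-\rho}
\quad\mbox{for }y\in{\rm supp}\,h_{t,\tau}.
\end{equation}
Only the values of $\Phi$ on the ball $B$ of radius $2\ell/\Lambda$ about $y$ are
involved. By (\ref{geom}), $|s|\sim V$ and $\tau/4\le t-s\le4\tau$ on $B$. Direct
calculation gives
\[
|\nabla\Phi|^2=\frac{4\{(t^2-|x|^2)(t-s)-t\Phi\}}{s},
\]
and, for $j\ge2$, $|\nabla^j\Phi|\lesssim WV^{1-j}\lesssim S\ell^{-j}$.
Since $\delta W\le|t^2-|x|^2|\le4\delta W$ and $|t|\le2W$, on $B$ we have
\[
|\nabla\Phi|\lesssim\frac{\{S(S+|\Phi|)\}^{1/2}}{\ell},\qquad
|\nabla\Phi|\sim\frac S\ell\quad\mbox{where }|\Phi|\le\frac S{16}.
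\]
The first bound shows that $\Phi$ varies on $B$ by $O((S+|\Phi(y)|)/\Lambda)$.

If $|\Phi(y)|\ge S/32$, then $|\Phi|\ge|\Phi(y)|/2$ on $B$, and (\ref{kernel})
follows. Otherwise $|\Phi|\le S/16$ on $B$. Then
$\Psi(z):=\Lambda S^{-1}\Phi(y+\ell z/\Lambda)$ has $|\nabla\Psi|\sim1$ and
uniformly bounded higher derivatives for $|z|\le2$. The distribution
$\chi_+^{-\rho}$ has finite order and is a bounded function outside $(-1,1)$.
Using $\Psi$ as a local coordinate, we see that the pairing of
$\chi_+^{-\rho}(\Psi)$ with a fixed test function is $O(1)$. Since
$\chi_+^{-\rho}(\Phi)=(\Lambda/S)^\rho\chi_+^{-\rho}(\Psi)$, this proves
(\ref{kernel}).

{\it Step 3: angular integration.}
Let $\iota=\pm1$ be the sign of $t$, and write $\hat x=x/|x|$, $\hat y=y/|y|$.
For fixed $|y|$, the value of $\Phi$ at $\hat y=\iota\sigma\hat x$ is
\[
(t-\iota|x|)\{2(t-s)-(t-\iota|x|)\}=O(S).
\]
At any other $\hat y$, $\Phi$ differs from this value by
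$\pm|x||y||\hat y-\iota\sigma\hat x|^2$. Hence
\[
S+|\Phi|\gtrsim S+VW|\hat y-\iota\sigma\hat x|^2
\]
if $|x|\ge W/4$. This also holds if $|x|<W/4$, because then $\delta\sim W$,
$\tau\gtrsim V$ and so $S\gtrsim VW$. The sphere has dimension $2\rho$. Thus the
integral of $(S+|\Phi|)^{-\rho}$ in either $\hat x$ or $\hat y$ is
$O((VW)^{-\rho}L)$, where $L:=\log(2+M)$. Restricting $k$ to $|y|\sim V$ and
$t-s\sim\tau$, we obtain
\begin{equation}\label{schur}
\begin{aligned}
\int|k|\,dy&\lesssim\Lambda^\rho L(VW)^{-\rho}V^{n-1}\min\{\tau,V\},\\
\int_Q|k|\,dtdx&\lesssim\Lambda^\rho L(VW)^{-\rho}W^{n-1}\delta\min\{\tau,W\}.
\end{aligned}
\end{equation}

{\it Step 4: the $L^2$ bound.} We have
\begin{equation}\label{L2}
\|w_{\tau,\Lambda}\|_{L^2(Q)}\lesssim L\Lambda^{-1}\ell\min\{\tau,W\}^{1/2}\|h\|_2 .
\end{equation}
For $\Lambda=\Lambda_0$ this follows from (\ref{schur}), (\ref{geom}) and Schur's
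test. For $\Lambda>\Lambda_0$, the function $\phi_\Lambda-\phi_{\Lambda/2}$ has mean
zero. It is the divergence of a smooth field supported in
$|y|\le2\ell/\Lambda$ with $L^1$ norm $O(\ell/\Lambda)$. So (\ref{flux}) gives
$\|w_{\tau,\Lambda}(t)\|_2\lesssim\ell\Lambda^{-1}\|h_{t,\tau}\|_2$. Squaring and
integrating over $|t|\le2W$ gives (\ref{L2}).

{\it Step 5: interpolation.}
Use the measures $V^{-n}dy$ and $(\delta W^n)^{-1}dtdx$. By (\ref{kernel}),
(\ref{schur}) and (\ref{L2}), the operator
$h\mapsto W^\rho V^{-1-\rho}w_{\tau,\Lambda}$ has the following norms, up to
constants.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$L^1\to L^\infty$&$L^\infty\to L^\infty$&$L^2\to L^2$\\
\hline
$\Lambda^\rho M^\rho$&$\Lambda^\rho L$&$\Lambda^{-1}L\min\{\nu,\nu^{1/2}\}$\\
\hline
\end{tabular}
\end{center}
Interpolate with the weights $1/r-1/q$, $1-1/r-1/q$ and $2/q$. Choose $a$ with
$\rho(1/r-1/q)<a<\min\{\alpha,2/q\}$. Then the $L^r\to L^q$ norm is at most
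\[
C\Lambda^{\rho(1-2/q)-2/q}M^{a}\min\{\nu,\nu^{1/2}\}^{2/q},
\qquad M=\frac V{\delta\nu}.
\]
The sum over $\Lambda$ converges by (\ref{exps2}). The sum over $\nu\le1$ is
$O((V/\delta)^a)$. Only boundedly many $\tau$ have $\nu>1$, and for these
$M^a\nu^{1/q}\lesssim(M\nu)^\alpha=(V/\delta)^\alpha$.
\qed

For dyadic numbers $1\le U\le V$, define
\[
Q(U,V):=\{U\le1+d_-<2U,\ V\le1+d_+<2V\}
\]
and
\[
[F]_{r;U,V}:=(UV^n)^{-1/r}\|F\|_{L^r(Q(U,V))}.
\]
These blocks partition $\R^{1+n}$, negative times included, and
$|Q(U,V)|\lesssim UV^n$. Put $\lambda_\alpha(z):=z^\alpha$ for $z\ge1$, and
$\lambda_\alpha(z):=z^\rho$ for $z\le1$.

\begin{prop}\label{block}
Assume (\ref{exps}). If $F$ is supported in $Q(U,V)$, then
\[
[E*F]_{q;U',V'}\lesssim(V')^{-\rho}\lambda_\alpha(V/U')\,UV^{1+\rho}[F]_{r;U,V}.
\]
\end{prop}

\pf We may assume that $F$ is bounded and is supported where $\sigma s\ge0$ for
one sign $\sigma$. By (\ref{exps2}) we may also assume $\alpha<1-1/r+1/q$. Write
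$Q':=Q(U',V')$.

{\it Case 1: $V\le U'/100$.} Here $|E(t-s,x-y)|\lesssim(U'V')^{-\rho}$ for
$(t,x)\in Q'$ and $(s,y)\in Q(U,V)$. H\"older's inequality gives the claim.

In the other cases $V\gtrsim U'$, so $\lambda_\alpha(V/U')\sim(V/U')^\alpha$.

{\it Case 2: $V>U'/100$ and $U\le10^{-4}U'$.} Now $|y|\sim V$ on $Q(U,V)$.
Foliate the support of $F$ by the cones $s=a+\sigma|y|$ with $|a|\le2U$. On $Q'$
we have $d_-(t-a,x)\sim U'$ and $d_+(t-a,x)\sim V'$. Apply Lemma \ref{cone} to
each cone, and use Minkowski's and H\"older's inequalities in $a$.

{\it Case 3: $U>10^{-4}U'$.} We first move the axis. Choose
$R_0\in\{10^6U,10^8U,10^{10}U\}$ so that neither $V$ nor $V'$ lies in
$(R_0/8,8R_0)$, and fix $x_0$ with $|x_0|=R_0$. Then $|y-x_0|\sim V$ on $Q(U,V)$,
and $|x-x_0|\sim W:=\max\{V',U\}$ on $Q'$.

Foliate the support of $F$ by the cones $s=a+\sigma|y-x_0|$ with $|a|\lesssim U$.
Let $h_a(y):=F(a+\sigma|y-x_0|,y)$, and let $w_a$ be the wave generated by $h_a$.
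Then $E*F=\int w_a\,da$. On $Q'$,
\[
d_+(t-a,x-x_0)\sim W,\qquad d_-(t-a,x-x_0)\lesssim U.
\]
For dyadic $0<\delta\lesssim U$, let $Q_{a,\delta}$ be the part of $Q'$ where
$\delta\le d_-(t-a,x-x_0)<2\delta$. Lemma \ref{cone} gives
\[
\|w_a\|_{L^q(Q_{a,\delta})}\lesssim C_*\delta^{1/q-\alpha}\|h_a\|_r,
\qquad C_*:=W^{n/q-\rho}V^{1+\rho+\alpha-n/r}.
\]
Divide the $a$-axis into intervals $I$ of length $\delta$. The sets
$\bigcup_{a\in I}Q_{a,\delta}$ have bounded overlap. H\"older's inequality on each
$I$ and the inclusion $\ell^r\subset\ell^q$ therefore give
\[
\Big\|\int{\bf1}_{Q_{a,\delta}}w_a\,da\Big\|_q
\lesssim C_*\delta^{1-1/r+1/q-\alpha}\|F\|_r .
\]
The power of $\delta$ is positive, so we can sum over $\delta\lesssim U$. Since
$n/q\le\rho$ and $W\ge V'$, the result is
\[
[E*F]_{q;U',V'}\lesssim(V')^{-\rho}\Big(\frac U{U'}\Big)^{1/q}
\Big(\frac VU\Big)^\alpha UV^{1+\rho}[F]_{r;U,V}.
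\]
Finally use $1/q<\alpha$ and $U\gtrsim U'$.
\qed

For the rest of this section let $1<p<(n+3)/(n-1)$. This range contains $p_S(n)$
and is equivalent to $p+1<q_0$. Fix $q$ with
\[
\max\{p+1,\,2n/(n-1)\}<q<q_0,
\]
and define
\[
\|u\|_X:=\sup_VV^\rho\Big(\sum_{U\le V}U[u]_{q;U,V}^p\Big)^{1/p},\qquad
\|F\|_N:=\sup_VV^{\rho p}\sum_{U\le V}U[F]_{q/p;U,V}.
\]
Then $\||u|^p\|_N=\|u\|_X^p$. Both norms are invariant under $t\mapsto-t$. They
change by a bounded factor under a time translation of size at most one. Let
$\Omega_T:=\{d_+\le4T\}$, where $T\ge2R$.

\begin{prop}\label{free}
If $F$ is supported in $\Omega_T$, then
\begin{equation}\label{inhom}
\|{\bf1}_{\Omega_T}E*F\|_X\lesssim K(T)\|F\|_N .
\end{equation}
The same holds with $\check E(t,x):=E(-t,x)$ in place of $E$. If $v$ is the free
wave on $\R^{1+n}$ with data $(\pm f,g)$ at $t=0$, then
\begin{equation}\label{hom}
\|{\bf1}_{\Omega_T}v\|_X\lesssim\Theta(T).
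\end{equation}
\end{prop}

\pf Take $r=q/p$ in (\ref{exps}). Because $q>p+1$,
\[
\alpha_0=\max\Big\{\frac{\kappa+1}q,\frac1q\Big\}
<\max\Big\{\frac{\kappa+1}{p+1},\frac1p\Big\}\le\max\Big\{\kappa,\frac1p\Big\}.
\]
The strict inequality here is what the critical case needs. We also have
$\alpha_0<\rho$. Moreover $\kappa<\rho$ if $\gamma\ge0$, and $1/p<\rho$ if
$\gamma\le0$. So we can choose $\alpha_0<\alpha<\kappa_0<\rho$ with
\[
\kappa<\kappa_0<\frac1p\ \ (\gamma>0),\qquad
\kappa_0=\kappa=\frac1p\ \ (\gamma=0),\qquad
\frac1p<\kappa_0<\kappa\ \ (\gamma<0).
\]
Summing Proposition \ref{block} over $U\le V\lesssim T$ gives
\[
\begin{aligned}
(V')^\rho[E*F]_{q;U',V'}
&\lesssim\|F\|_N\sum_{1\le V\lesssim T}V^{-\kappa}\lambda_\alpha(V/U')\\
&\lesssim\|F\|_N\,T^{(\kappa_0-\kappa)_+}(U')^{-\kappa_0}.
\end{aligned}
\]
Since
$T^{(\kappa_0-\kappa)_+}(\sum_{1\le U'\lesssim T}(U')^{1-p\kappa_0})^{1/p}\lesssim K(T)$,
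this proves (\ref{inhom}). The estimate for $\check E$ follows by symmetry.

For (\ref{hom}) it suffices to show $[v]_{q;U,V}\lesssim V^{-\rho}U^{-\rho}$, with
an extra factor $U^{-1}$ when $\int g=0$. For $U\gg R$ this holds pointwise,
because $|\partial^jE|\lesssim d_+^{-\rho}d_-^{-\rho-j}$ off the cone for $j=0,1$.
For $U\lesssim R$, take a smooth $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for
$t\ge2$. Then $\chi v=E*(\chi''v+2\chi'v_t)$. This source is in $L^2$ and has
compact support, so Proposition \ref{block} applies with $r=2$. Negative times
are symmetric, and $H^1\subset L^q$ handles $|t|\le2$.
\qed

\section{Lower Bound of the Lifespan}

Let $u^0$ solve the linear damped equation with data $(\e f,\e g)$. Let $\cG F$
solve it with source $F$ and zero data. Put $B(t):=\frac12\int_0^tb$, which is
bounded. The next formula is a deterministic form of the representation in
\cite{Kac,Kaplan}.

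For ${\bf s}=(s_1,\dots,s_k)$ with $0<s_1<\dots<s_k$, let $\pi=\pi_{\bf s}$ be the
composition of the reflections $s\mapsto2s_i-s$, applied in the order
$i=1,\dots,k$.

\begin{lem}\label{kac}
The solution of $u_{tt}-\Delta u+bu_t=F$ with data $(u_0,u_1)$ is
\[
u(t)=e^{-B(t)}\sum_{k\ge0}\Big(-\frac12\Big)^k
\int_{0<s_1<\dots<s_k<t}b(s_1)\cdots b(s_k)\,v_{\bf s}(t)\,d{\bf s},
\]
where
\[
\begin{aligned}
v_{\bf s}(t):={}&(-1)^k\cos((t-\pi(0))|\nabla|)u_0
+\frac{\sin((t-\pi(0))|\nabla|)}{|\nabla|}u_1\\
&+\int_0^{s_1}\frac{\sin((t-\pi(s))|\nabla|)}{|\nabla|}e^{B(s)}F(s)\,ds .
\end{aligned}
\]
For $k=0$, $\pi$ is the identity and $s_1$ is replaced by $t$. The same series
with $\partial_tv_{\bf s}$ in place of $v_{\bf s}$ gives $u_t$.
\end{lem}

\pf The functions $\zeta_\pm:=e^B(\hat u_t\pm i|\xi|\hat u)$ satisfy
\[
\zeta_\pm'=\pm i|\xi|\zeta_\pm-\frac b2\zeta_\mp+e^B\hat F.
\]
Iterate Duhamel's formula with respect to the term $-\frac b2\zeta_\mp$. The phase
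accumulated from time $s$ is $\pm|\xi|$ times
\[
(t-s_k)-(s_k-s_{k-1})+\dots+(-1)^k(s_1-s)=t-\pi(s).
\]
Taking $\zeta_+-\zeta_-$ and $\zeta_++\zeta_-$ gives the two formulas.
\qed

The measure in this formula has total variation at most $e^{\|b\|_1/2}$. Also
$|t-\pi(s)|\le t-s$, so supports stay in $\Sigma_T$. For $k\ge1$, the last term of
$v_{\bf s}$ equals $(E-\check E)*F_{\bf s}$, where
\[
F_{\bf s}(\pi(s),y):={\bf1}_{0<s<s_1}e^{B(s)}F(s,y).
\]
Consequently, space-time estimates for free waves that are invariant under time
translation and reflection pass to the damped equation. For $n\ge2$ this applies
to the estimate of Strichartz \cite{Strichartz},
\begin{equation}\label{Str}
\begin{aligned}
\|u\|_{L^{q_0}_{t,x}}&+\sup_t\|(u,u_t)(t)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\\
&\lesssim\|(u_0,u_1)\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|F\|_{L^{q_0'}_{t,x}},
\end{aligned}
\end{equation}
and to the continuity of $(u,u_t)$ in $t$. Note that
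$(f,g)\in\dot H^{1/2}\times\dot H^{-1/2}$.

\begin{prop}\label{exist}
Let $(n-1)p<n+3$ and $2R\le T\le\infty$, where $T=\infty$ is allowed only if
$\gamma<0$. If $\eta:=(\e\Theta(T))^{p-1}K(T)$ is sufficiently small, then
(\ref{IVP}) has a unique energy solution on $[0,T)$. If $\gamma\ge0$, it satisfies
\begin{equation}\label{close}
\|u-u^0\|_{L^p(\Sigma_t)}\lesssim\eta\,\e\Theta(T)\,t^{n/p-\rho}
\quad\mbox{for }R\le t\le T.
\end{equation}
\end{prop}

\pf Let $n\ge2$ until Step 4.

{\it Step 1: the spaces.} Define
\[
\|u\|_{\cX}:=\inf\sum_{j=0}^\infty\|u_j(\cdot+j,\cdot)\|_X ,
\]
where the infimum is over all decompositions $u=\sum u_j$ with $u_j$ vanishing
outside $\Sigma_T\cap\{t\ge j/2\}$. We call $j$ the center of $u_j$. Define $\cN$
in the same way from $N$. These are Banach lattices. On $\Sigma_{T'}$ with
$T'<\infty$ only finitely many centers occur, so there they coincide with $L^q$
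and $L^{q/p}$.

Put $a_j:=\|u_j(\cdot+j,\cdot)\|_X$ and omit the terms with $a_j=0$. By convexity,
\[
|u|^p\le\Big(\sum a_j\Big)^{p-1}\sum a_j^{1-p}|u_j|^p .
\]
Hence $\||u|^p\|_\cN\le\|u\|_\cX^p$. From $|u|^{p-1}|v|\le|u|^p+|v|^p$ and
homogeneity we get
\begin{equation}\label{nonlin}
\||u|^{p-1}v\|_\cN\le2\|u\|_\cX^{p-1}\|v\|_\cX .
\end{equation}

{\it Step 2: the fixed point.} We claim that
\begin{equation}\label{lin}
\|\cG F\|_\cX\lesssim K(T)\|F\|_\cN,\qquad\|u^0\|_\cX\lesssim\e\Theta(T).
\end{equation}
It suffices to consider one piece $F$ with center $j$. The term $k=0$ of Lemma
\ref{kac} is estimated by (\ref{inhom}), with the same center.

For $k\ge1$, $F_{\bf s}$ vanishes unless $j\le2s_1$. In that case induction on $k$
shows that $c:=\pi(j)\in[0,2s_k]$. The $N$ norm of $F_{\bf s}$ about $c$ is at most
a constant times that of $F$ about $j$. The corresponding wave enters the formula
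only for $t>s_k\ge c/2$. Both $\Sigma_T$ and the support of $F_{\bf s}$ lie in
$(c,0)+\Omega_T$. So (\ref{inhom}), for $E$ and $\check E$, bounds this wave as a
piece with center $\lfloor c\rfloor$.

Now group the parameters $(k,{\bf s})$ according to $\lfloor c\rfloor$ and use
Minkowski's inequality. This proves the first estimate in (\ref{lin}). The second
follows in the same way from (\ref{hom}), with $c=\pi(0)$.

By (\ref{nonlin}) and (\ref{lin}), the map $u\mapsto u^0+\cG|u|^p$ is a contraction
on a ball of radius $C\e\Theta(T)$ in $\cX$ when $\eta$ is small. Its fixed point
satisfies $\|u-u^0\|_\cX\lesssim\eta\e\Theta(T)$. If $\gamma\ge0$, then
$n-\rho p>0$. A piece $v_j$ with center $j\le2t$ then obeys
\[
\int_{\Sigma_t}|v_j|^p\lesssim\sum_{1\le V\lesssim t}V^{n-\rho p}
\|v_j(\cdot+j,\cdot)\|_X^p\lesssim t^{n-\rho p}\|v_j(\cdot+j,\cdot)\|_X^p ,
\]
and the other pieces vanish on $\Sigma_t$. This gives (\ref{close}).

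{\it Step 3: regularity and uniqueness.} Work on $0\le t\le T'<T$. If
$a\in L^{(n+1)/2}_{t,x}$, then the equation
\begin{equation}\label{pot}
v=v^0+\cG(av)
\end{equation}
has a unique solution in $L^{q_0}$, and $\|v\|_{q_0}\le C\|v^0\|_{q_0}$. This
follows from (\ref{Str}) and H\"older's inequality, after dividing $[0,T']$ into
intervals on which the norm of $a$ is small. The constant depends only on the
number of intervals.

Since $(n+1)(p-1)/2<p+1<q$, we may take $a=|u|^{p-1}{\rm sgn}\,u$ and $v^0=u^0$.
The solution $v$ is supported in $\Sigma_{T'}$, so it belongs to $\cX$. We have
$u-v=\cG(a(u-v))$, and (\ref{nonlin}), (\ref{lin}) give $u=v$. Thus
$u\in L^{q_0}$.

Put $\delta_zu:=u(t,x+z)-u(t,x)$. It solves (\ref{pot}) with $v^0=\delta_zu^0$ and
$|a|\lesssim|u(t,x)|^{p-1}+|u(t,x+z)|^{p-1}$. By (\ref{Str}), uniformly in $z$,
\[
\sup_{t\le T'}\|\delta_z(u,u_t)(t)\|_{\dot H^{1/2}\times\dot H^{-1/2}}
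\le C_{T'}\e\|\delta_z(f,g)\|_{\dot H^{1/2}\times\dot H^{-1/2}}.
\]
Square this and integrate against $|z|^{-n-1}dz$. By Plancherel's theorem and
dominated convergence, $(u,u_t)\in C([0,T'],\dot H^1\times L^2)$. Since the support
is compact, $u$ is an energy solution.

Every energy solution lies in $L^{q_0}(\Sigma_{T'})$ by Sobolev's embedding. The
difference of two of them solves (\ref{pot}) with $v^0=0$, so it vanishes.

{\it Step 4: $n=1$.} Take $\cX=L^\infty_tL^p_x$ and $\cN=L^\infty_tL^1_x$ on
$\Sigma_T$. Lemma \ref{kac} and d'Alembert's formula give
$\|\cG F\|_\infty\lesssim T\|F\|_\cN$ and $\|u^0\|_\infty\lesssim\e$. If
$\int g=0$, each free wave in the formula for $u^0$ is supported, at each time, in
a set of bounded measure. Since $K(T)=T^{1+1/p}$, (\ref{lin}) holds again. The
fixed point is bounded, so regularity and uniqueness follow from the energy
inequality.
\qed

Proposition \ref{exist} proves all the lower bounds in Theorems
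\ref{thm1}--\ref{thm3}. It also proves global existence for
$p_S(n)<p<(n+3)/(n-1)$.

For $n\ge2$ and $p\ge(n+3)/(n-1)$, the usual unweighted argument applies. Put
$q_1:=(n+1)(p-1)/2$ and $s_c:=n/2-2/(p-1)\in[1/2,1]$, and let
\[
\|u\|_{(a)}:=\|u\|_{L^a_{t,x}}
+\Big(\int\|\delta_zu\|_{L^a_{t,x}}^2\frac{dz}{|z|^{n+1}}\Big)^{1/2}.
\]
For a free wave of spatial frequency $\sim\lambda$, with or without a source, the
$L^{q_1}_{t,x}$ norm is at most $C\lambda^{s_c-1/2}$ times the right side of
(\ref{Str}); see \cite{KT}. Together with Lemma \ref{kac}, the Littlewood--Paley
inequality and (\ref{Str}), this shows that $u=u^0+\cG F$ satisfies
\[
\|u\|_{q_1}+\|u\|_{(q_0)}+\sup_t\|(u,u_t)(t)\|_{\dot H^1\times L^2}
\lesssim\e+\|F\|_{(q_0')}.
\]
H\"older's inequality gives
$\||u|^p\|_{(q_0')}\lesssim\|u\|_{q_1}^{p-1}\|u\|_{(q_0)}$. So the map
$u\mapsto u^0+\cG|u|^p$ preserves the set of functions supported in
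$\Sigma_\infty$ with $\|u\|_{q_1}+\|u\|_{(q_0)}\le C\e$. It is a contraction there
in the $L^{q_0}$ metric. The fixed point is a global energy solution, continuity
in time following as in Step 3.

\section{Estimates of the Functionals}

From now on $n\ge1$, $\gamma\ge0$, and $u$ is an energy solution on $[0,T)$. Put
\[
m(t):=e^{2B(t)}\sim1,\qquad A(t):=\int_0^t\!\!\int_{\R^n}|u|^p\,dxds .
\]

\begin{lem}\label{ode}
For $0<\lambda\le1$ there is a solution of $y''+by'=\lambda^2y$ with
$y_\lambda(0)=1$ such that $y_\lambda\sim e^{-\lambda t}$ and
$-y_\lambda'\sim\lambda y_\lambda$, uniformly in $t$ and $\lambda$. Moreover
$e^{\lambda t}y_\lambda(t)\to1$ uniformly in $t\ge0$ as $\lambda\to0$.
\end{lem}

\pf We look for $y_\lambda=\exp(-\lambda\int_0^tz)$ with
$z'=\lambda(z^2-1)-bz$. Solve this equation backward from $z(t_*)=1$. Since
$|\log z|'\ge-|b|$, we have $|\log z(t)|\le\int_t^\infty|b|$. Letting
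$t_*\to\infty$ along a subsequence gives a global solution $z=z_\lambda$ with the
same bound. From $\lambda(z-1)=(z'+bz)/(z+1)$ we get, for any $t_0\ge0$,
\[
\big|\log(e^{\lambda t}y_\lambda(t))\big|
=\Big|\lambda\int_0^t(z-1)\Big|\le C\lambda t_0+3\int_{t_0}^\infty|b| .
\]
Take $t_0=0$ for the uniform bounds and $t_0=\lambda^{-1/2}$ for the limit.
\qed

Let $\psi_\lambda(x)$ be the mean of $e^{\lambda x\cdot\omega}$ over
$\omega\in S^{n-1}$. Then $\Delta\psi_\lambda=\lambda^2\psi_\lambda$ and
$1\le\psi_\lambda\lesssim(1+\lambda|x|)^{-\rho}e^{\lambda|x|}$. Set
\[
G(t):=\int u\psi_\lambda\,dx,\qquad J_\lambda(t):=m(y_\lambda G'-y_\lambda'G).
\]
The equation gives
\begin{equation}\label{J}
J_\lambda(t)=\e\int(g+\lambda z_\lambda(0)f)\psi_\lambda\,dx
+\int_0^t\!\!\int m\,y_\lambda\psi_\lambda|u|^p\,dxds .
\end{equation}
The first term is $\e\int g+O(\lambda\e)$. Fix $0\le\chi\in C_0^\infty((1,2))$,
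$\chi\ne0$. Let $\bar J_\lambda(t)$ be the mean of $J_\lambda(s)$ with respect to
the measure $\chi(s/t)m(s)^{-1}ds$.

\begin{lem}\label{key}
For $R\le t<T/2$,
\begin{equation}\label{keyineq}
\sum_{1\le\ell\le t,\ \ell\ {\rm dyadic}}\ell^{1-\rho p}|\bar J_{1/\ell}(t)|^p
\lesssim t^{\rho p-n}\int_t^{2t}\!\!\int|u|^p\,dxds .
\end{equation}
This remains true for $u^0$ in place of $u$, and with each $\psi_\lambda$
replaced by a function $\psi$ with $|\psi|\le\psi_\lambda$.
\end{lem}

\pf Let $\lambda=1/\ell$ and $d:=s+R-|x|\ge0$. Since
$1+\lambda s\le(1+\lambda|x|)(1+\lambda d)$, we have
$y_\lambda\psi_\lambda\lesssim(\lambda s)^{-\rho}e^{-\lambda d/2}$ on the support of
$u$. Integrating the term containing $G'$ by parts and using $1/t\le\lambda$, we
obtain
\[
|\bar J_\lambda(t)|\lesssim\frac\lambda t(\lambda t)^{-\rho}
\int_t^{2t}\!\!\int|u|e^{-\lambda d/2}\,dxds .
\]
The integral of $(\lambda d)^{-1/2}e^{-\lambda d/2}$ over $t\le s\le2t$,
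$|x|\le s+R$ is $O(t^n/\lambda)$. So H\"older's inequality gives
\[
\lambda^{\rho p-1}|\bar J_\lambda(t)|^p\lesssim t^{\rho p-n}
\int_t^{2t}\!\!\int|u|^p(\lambda d)^{(p-1)/2}e^{-\lambda d/2}\,dxds .
\]
The sum of the last weight over dyadic $\lambda$ is bounded. The equation for $u$
was not used, so the two variants follow as well.
\qed

\begin{lem}\label{linear}
There is $t_0$, independent of $\e$, such that
\[
\int_{t/2}^{t}\!\int|u^0|^p\,dxds\gtrsim(\e\Theta(t))^pt^{n-\rho p}
\quad\mbox{for }t\ge t_0 .
\]
\end{lem}

\pf For $u^0$, the functional $J_\lambda$ is constant and equals the first term of
(\ref{J}). If $\int g\ne0$, then $|J_\lambda|\gtrsim\e$ for all small $\lambda$, and
(\ref{keyineq}) gives the claim.

If $\int g=0$, one nonzero term in (\ref{keyineq}) is enough. We show that
\[
I(\lambda,\omega):=\int(g+\lambda z_\lambda(0)f)e^{\lambda x\cdot\omega}dx
\]
is nonzero for some dyadic $\lambda\le1$ and some $\omega$. Suppose not. For fixed
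$\omega$, consider the entire functions
$\tilde f(\zeta)=\int fe^{\zeta x\cdot\omega}dx$ and
$\tilde g(\zeta)=\int ge^{\zeta x\cdot\omega}dx$. They satisfy
\[
\tilde g(\zeta)=-|\zeta|z_{|\zeta|}(0)\tilde f(\zeta)\quad\mbox{at }\zeta=\pm2^{-j}.
\]
If $\tilde f\not\equiv0$, the meromorphic function $-\tilde g/\tilde f$ is
comparable to $|\zeta|$ at these points for large $j$. It would have a simple zero
at the origin without changing sign, which is impossible. Hence
$\tilde f=\tilde g=0$ for every $\omega$, contrary to (\ref{H}).

For such a $\lambda$, let $\psi$ be the mean of
$e^{\lambda x\cdot\omega}{\rm sgn}\,I(\lambda,\omega)$ over $\omega$. Then
$\Delta\psi=\lambda^2\psi$ and $|\psi|\le\psi_\lambda$. The corresponding functional
is a positive constant times $\e$, and Lemma \ref{key} applies.
\qed

The last lemma is the test function estimate of \cite{MP}, after a change of the
time variable.

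\begin{lem}\label{apriori}
There is $C_0\ge2$ such that
\[
A(t)\lesssim\e\Big|\int g\,dx\Big|+t^{n+1-2p'}\quad\mbox{for }R\le t<T/C_0 .
\]
\end{lem}

\pf The function $F_0:=\int u\,dx$ satisfies $(mF_0')'=m\int|u|^pdx$. Put
$\theta(s):=\int_0^sm^{-1}\sim s$ and
$\zeta(s):=\zeta_0(\theta(s)/\theta(t))^{2p'}$. Here $\zeta_0\ge0$ is smooth, equals
$1$ on $[0,1]$, and vanishes on $[2,\infty)$. Then $\zeta$ is supported in
$[0,C_0t]$ and $|(m\zeta')'|\lesssim t^{-2}\zeta^{1/p}$. Two integrations by parts
and H\"older's inequality give
\[
\iint m\zeta|u|^p\le-\e\int g\,dx
+Ct^{-2+(n+1)/p'}\Big(\iint\zeta|u|^p\Big)^{1/p}.
\]
Young's inequality finishes the proof.
\qed

\section{Proof for Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Only the upper bounds remain. Let $T_1$ be the largest dyadic number with
$(\e\Theta(T_1))^{p-1}K(T_1)\le\eta_1$, where $\eta_1$ is a small fixed constant.
Then $T_1$ satisfies (\ref{scale}), and $T_1\to\infty$ as $\e\to0$. We must show
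that $T\lesssim T_1$ if $\gamma>0$, and that $\log T\lesssim\log T_1$ if $\gamma=0$.
We may assume $T>4C_0T_1$.

By uniqueness, $u$ agrees on $[0,T_1)$ with the solution of Proposition
\ref{exist}. If $\eta_1$ is small enough, (\ref{close}) and Lemma \ref{linear} give
\begin{equation}\label{seed}
A(t)-A(t/2)\gtrsim(\e\Theta(T_1))^pt^{n-\rho p}
\end{equation}
for $t=T_1$. If $\Theta\equiv1$, this holds for all $t_0\le t\le T_1$. Since
$y_{1/\ell}\psi_{1/\ell}\gtrsim1$ for $s\le\ell$, (\ref{J}) yields
\begin{equation}\label{Jlow}
\bar J_{1/\ell}(t)\ge cA(\ell)-C\e\Big(\Big|\int g\,dx\Big|+\frac1\ell\Big)
\quad\mbox{for }1\le\ell\le t<T/2.
\end{equation}
When $\gamma>0$, (\ref{scale}) gives
\begin{equation}\label{sizes}
(\e\Theta(T_1))^pT_1^{n-\rho p}\sim\e\Theta(T_1)T_1^{\rho-1/p}\sim T_1^{n+1-2p'}.
\end{equation}

\medskip\noindent
{\it Case 1: $\gamma>0$, and either $\rho p\ge1$ or $\int g=0$.}
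By (\ref{seed}) and (\ref{sizes}),
\[
\e\Big(\Big|\int g\,dx\Big|+\frac1{T_1}\Big)=o(A(T_1))\quad\mbox{as }\e\to0 .
\]
Let $T_1\le t<T/(2C_0)$. Then (\ref{Jlow}) gives
$\bar J_{1/T_1}(t)\gtrsim A(T_1)\gtrsim T_1^{n+1-2p'}$. In Lemma \ref{apriori} the
data term can be absorbed, so $A(2t)\lesssim t^{n+1-2p'}$. The term $\ell=T_1$ of
(\ref{keyineq}) now shows that
\[
T_1^{1-\rho p+p(n+1-2p')}\lesssim t^{\rho p+1-2p'}.
\]
Both exponents equal $-\gamma/\{2(p-1)\}$. Hence $t\lesssim T_1$, and so
$T\lesssim T_1$.

\medskip\noindent
{\it Case 2: $\rho p<1$ and $\int g\ne0$.}
Here $n+1-2p'<0$, and all three quantities in (\ref{sizes}) are comparable to
$\e$. Let $T_1\le t<T/(2C_0)$. By (\ref{seed}) and Lemma \ref{apriori},
\[
A(T_1)-A(T_1/2)\gtrsim\e,\qquad A(2t)\lesssim\e .
\]
A negative $\int g$ might cancel the nonlinear term in (\ref{J}), so we subtract
two functionals. Put $\lambda=1/T_1$. By Lemma \ref{ode}, uniformly on $\Sigma_T$,
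the difference $y_\lambda\psi_\lambda-y_{2\lambda}\psi_{2\lambda}$ equals $o(1)$ plus
the mean over $\omega$ of
\[
e^{-\lambda(s-x\cdot\omega)}-e^{-2\lambda(s-x\cdot\omega)}.
\]
This expression is at least $-C\lambda$ everywhere on $\Sigma_T$. It is at least a
positive constant if $T_1/2\le s\le T_1$ and $x\cdot\omega\le0$. The data terms in
$J_\lambda-J_{2\lambda}$ cancel up to $O(\lambda\e)$. Therefore
\[
\bar J_\lambda(t)-\bar J_{2\lambda}(t)
\ge c\{A(T_1)-A(T_1/2)\}-o(\e)\gtrsim\e .
\]
So one of the two functionals has modulus at least $c\e$, and (\ref{keyineq}) gives
\[
T_1^{1-\rho p}\e^p\lesssim t^{\rho p-n}\e.
\]
Since $\e^{1-p}\sim T_1^{p+1-n(p-1)}$, this reads
$t^{n-\rho p}\lesssim T_1^{n-\rho p}$. Again $T\lesssim T_1$.

\medskip\noindent
{\it Case 3: $\gamma=0$.}
Now $\Theta\equiv1$ and $n+1-2p'=n-\rho p>0$. Write $T_1=2^{k_1}$, so that
$k_1\sim\e^{-p(p-1)}$. Let $k_0$ be the least integer with
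$\e^p2^{k_0(n-\rho p)}\ge\e^{1/2}$. Then $k_0=O(\log(1/\e))$. Put
\[
Y_k:=2^{k(\rho p-n)}A(2^k),\qquad S_k:=\sum_{j=k_0}^kY_j^p .
\]
By (\ref{seed}), $Y_j\gtrsim\e^p$ for $k_0\le j\le k_1$. Hence
\begin{equation}\label{start}
A(2^{k_0})\gtrsim\e^{1/2},\qquad S_{k_1}\gtrsim(k_1-k_0)\e^{p^2}\gtrsim\e^p .
\end{equation}
Let $k\ge k_1$ and $2^{k+1}<T/C_0$. By (\ref{Jlow}) and (\ref{start}),
$\bar J_{2^{-j}}(2^k)\gtrsim A(2^j)$ for $k_0\le j\le k$. Moreover
$1-\rho p+p(n-\rho p)=\gamma/2=0$. So Lemmas \ref{key} and \ref{apriori} give
\[
S_k\lesssim Y_{k+1}\lesssim1 .
\]
It follows that $S_{k+1}=S_k+Y_{k+1}^p\ge S_k(1+cS_k^{p-1})$. Since $S_k$ is
bounded, this implies
\[
S_k^{1-p}-S_{k+1}^{1-p}\ge c'>0 .
\]
Summing from $k_1$ and using (\ref{start}), we obtain
$k-k_1\lesssim S_{k_1}^{1-p}\lesssim\e^{-p(p-1)}$. Therefore
$\log T\lesssim\e^{-p(p-1)}$.

\medskip
Cases 1 and 3 give the upper bounds in Theorem \ref{thm1}. Case 1 also gives
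Theorem \ref{thm2} for $p=2$. Case 2 gives Theorem \ref{thm2} for $p<2$ and
Theorem \ref{thm3}.
\qed

\begin{thebibliography}{99}\small
\bibitem{AMW} E.~Adamson, J.~Metcalfe and C.~Wang, The Strauss conjecture for the
wave equation with scattering damping, arXiv:2610.14614.
\bibitem{GLS} V.~Georgiev, H.~Lindblad and C.~D.~Sogge, Weighted Strichartz
estimates and global existence for semilinear wave equations, Amer. J. Math. 119
(1997), 1291--1319.
\bibitem{Glassey} R.~Glassey, Finite-time blow-up for solutions of nonlinear wave
equations, Math. Z. 177 (1981), 323--340; Existence in the large for
$\Box u=F(u)$ in two space dimensions, Math. Z. 178 (1981), 233--261.
\bibitem{Hor} L.~H\"ormander, The Analysis of Linear Partial Differential
Operators I, Springer, 1983.
\bibitem{ISW} M.~Ikeda, M.~Sobajima and K.~Wakasa, Blow-up phenomena of semilinear
wave equations and their weakly coupled systems, J. Differential Equations 267
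(2019), 5165--5201.
\bibitem{John} F.~John, Blow-up of solutions of nonlinear wave equations in three
space dimensions, Manuscripta Math. 28 (1979), 235--268.
\bibitem{Kac} M.~Kac, A stochastic model related to the telegrapher's equation,
Rocky Mountain J. Math. 4 (1974), 497--509.
\bibitem{Kaplan} S.~Kaplan, Differential equations in which the Poisson process
plays a role, Bull. Amer. Math. Soc. 70 (1964), 264--268.
\bibitem{KT} M.~Keel and T.~Tao, Endpoint Strichartz estimates, Amer. J. Math. 120
(1998), 955--980.
\bibitem{LT} N.-A.~Lai and H.~Takamura, Blow-up for semilinear damped wave
equations with subcritical exponent in the scattering case, Nonlinear Anal. 168
(2018), 222--237; arXiv:1707.09583.
\bibitem{LZ} N.-A.~Lai and Y.~Zhou, An elementary proof of Strauss conjecture,
J. Funct. Anal. 267 (2014), 1364--1381.
\bibitem{Lindblad} H.~Lindblad, Blow-up for solutions of $\Box u=|u|^p$ with small
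initial data, Comm. Partial Differential Equations 15 (1990), 757--821.
\bibitem{LS} H.~Lindblad and C.~D.~Sogge, Long-time existence for small amplitude
semilinear wave equations, Amer. J. Math. 118 (1996), 1047--1135.
\bibitem{LW1} M.~Liu and C.~Wang, Global existence for semilinear damped wave
equations in relation with the Strauss conjecture, arXiv:1807.05908.
\bibitem{LW2} M.~Liu and C.~Wang, The blow up of solutions to semilinear wave
equations on asymptotically Euclidean manifolds, arXiv:1912.02540.
\bibitem{MTT} J.~Metcalfe, D.~Tataru and M.~Tohaneanu, Price's law on
nonstationary space-times, Adv. Math. 230 (2012), 995--1028.
\bibitem{MP} E.~Mitidieri and S.~I.~Pokhozhaev, A priori estimates and blow-up of
solutions to nonlinear partial differential equations and inequalities, Proc.
Steklov Inst. Math. 234 (2001).
\bibitem{Schaeffer} J.~Schaeffer, The equation $u_{tt}-\Delta u=|u|^p$ for the
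critical value of $p$, Proc. Roy. Soc. Edinburgh Sect. A 101 (1985), 31--44.
\bibitem{Sideris} T.~C.~Sideris, Nonexistence of global solutions to semilinear
wave equations in high dimensions, J. Differential Equations 52 (1984), 378--406.
\bibitem{Strichartz} R.~S.~Strichartz, Restrictions of Fourier transforms to
quadratic surfaces and decay of solutions of wave equations, Duke Math. J. 44
(1977), 705--714.
\bibitem{Takamura} H.~Takamura, Improved Kato's lemma on ordinary differential
inequality and its application to semilinear wave equations, Nonlinear Anal. 125
(2015), 227--240.
\bibitem{TW} H.~Takamura and K.~Wakasa, The sharp upper bound of the lifespan of
solutions to critical semilinear wave equations in high dimensions,
J. Differential Equations 251 (2011), 1157--1171.
\bibitem{Tataru} D.~Tataru, Strichartz estimates in the hyperbolic space and
global existence for the semilinear wave equation, Trans. Amer. Math. Soc. 353
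(2001), 795--807.
\bibitem{WY} K.~Wakasa and B.~Yordanov, On the nonexistence of global solutions
for critical semilinear wave equations with damping in the scattering case,
Nonlinear Anal. 180 (2019), 67--74; arXiv:1807.06164.
\bibitem{Wirth} J.~Wirth, Asymptotic properties of solutions to wave equations
with time-dependent dissipation, PhD thesis, TU Bergakademie Freiberg, 2004.
\bibitem{YZ} B.~Yordanov and Q.~S.~Zhang, Finite time blow up for critical wave
equations in high dimensions, J. Funct. Anal. 231 (2006), 361--374.
\bibitem{Zhou} Y.~Zhou, Blow up of solutions to semilinear wave equations with
critical exponent in high dimensions, Chin. Ann. Math. Ser. B 28 (2007), 205--212.
\end{thebibliography}

\end{document}
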